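\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sx}{\mathsf{X}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\title{Maximal Rank for General Projections of Brill--Noether Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C \subset \pp^R$ be a general curve of genus $g$, embedded by a general complete linear series of degree $d$ and dimension $R$, and project it from a general center to $\pp^r$. One expects the image to lie on exactly
\[\max\left(0, \binom{m+r}{r} - (md+1-g)\right)\]
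independent hypersurfaces of degree $m$. If $R = r$, or if the series is nonspecial, this is Larson's Maximal Rank Theorem. In all other cases the image is a special point of its Hilbert scheme, and the expectation can fail.

We prove that for each $r \geq 3$ it holds with only finitely many exceptions $(d,g,R)$. For $r=3$, this establishes Hartshorne's projection conjecture for Brill--Noether curves in all but finitely many cases.
\end{abstract}

\section{Introduction}

Take a smooth curve $C \subset \pp^R$, embedded by a complete linear series, and project it from a general center to $\pp^r$, where $3 \leq r \leq R$. What is the Hilbert function of the image? The simplest possibility is that the image has \emph{maximal rank}, meaning that each restriction map
\begin{equation} \label{res}
H^0(\oo_{\pp^r}(m)) \to H^0(\oo_C(m))
\end{equation}
is injective or surjective. Hartshorne \cite{ha} conjectured this for projections to $\pp^3$ of projectively normal curves. We study the question when the curve and the series are general.

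Given integers $R \geq r$ and $s, \rho \geq 0$, put
\[d = R(s+1) + \rho \quad \text{and} \quad g = (R+1)s + \rho.\]
By Brill--Noether theory \cite{acgh, eh}, the space of pairs $(C, L)$ of genus $g$ and degree $d$ with $h^0(L) = R+1$ has a unique component dominating the moduli of curves. Here $s = h^1(L)$, and $\rho$ is the Brill--Noether number.

\begin{defi} \label{def:type}
A stable map to $\pp^r$ has \emph{type $(R,s,\rho)$} if it is a limit of maps given by $r+1$ sections of $L$, with $(C,L)$ in this component.
\end{defi}

The curves of a given type form an irreducible family, whose general member is smooth and embedded. It need not have maximal rank. For instance, a canonical curve of genus $5$ lies on a pencil of quadrics through the center of a projection to $\pp^3$. The base locus of this pencil projects to a cubic surface, although both sides of \eqref{res} have dimension $20$ for $m=3$. Our main theorem says that such behavior is confined to finitely many types.

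\begin{thm} \label{main}
For every $r \geq 3$ there is an integer $m_0$ such that \eqref{res} has maximal rank for all $m \geq m_0$, for the general curve of every type $(R,s,\rho)$. Consequently, for all but finitely many types, the general curve of that type in $\pp^r$ has maximal rank.
\end{thm}

For $s=0$ or $R=r$ there are no exceptions. This is the Maximal Rank Theorem of Larson \cite{mrc}, which followed work of Hirschowitz \cite{hi} on rational curves and of Ballico and Ellia \cite{be-nonspecial} on nonspecial ones. Projections were studied by Ballico and Ellia \cite{be-proj} for curves whose degree is large compared with their genus, and by Chang \cite{chang} for canonical curves in $\pp^3$.

\begin{rem}
The curves of type $(R,s,\rho)$ have codimension $(R-r)s$ in the family to which the Maximal Rank Theorem applies, so that theorem says nothing about them when $R>r$ and $s>0$. Theorem~\ref{main} is uniform in $R$, $s$ and $\rho$. We do not determine the finite list of exceptions.
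\end{rem}

We use the Horace method \cite{hi, hh}. As in \cite{bounded, mrc}, we degenerate to a union $X' \cup D$, where $D$ lies in a hyperplane $H$ and is attached to $X'$ at general points of $H$. We arrange for $D$ to be a union of general rational curves, so that everything special about the curve stays in $X'$ (Section~\ref{sec:split}). The set $X' \cap H$ may then be far from general, but we show that it imposes independent conditions by specializing it into a grid (Section~\ref{sec:points}). Iterating the degeneration gives maximal rank whenever the dimensions of the two sides of \eqref{res} differ by more than a constant, in a stronger form that allows extra points of $H$ (Sections~\ref{sec:step} and~\ref{sec:bounded}). In Section~\ref{sec:proof}, those extra points are used to remove the constant.

We will need two further known results.
\begin{enumerate}
\item[(A)] A general disjoint union of smooth rational curves of given degrees in $\pp^n$, $n \geq 3$, has maximal rank, apart from finitely many exceptions when $n=3$ \cite{hh, be-union, ba-union}.
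\item[(B)] If two subschemes of $\pp^n$ meet in a finite set, and their ideal sheaves are $a$-regular and $b$-regular, then the ideal sheaf of their union is $(a+b)$-regular. (The product of the two ideal sheaves is $(a+b)$-regular by \cite[Section~1]{si}, and it has finite colength in their intersection.)
\end{enumerate}

\paragraph{Note:} The ground field is $\cc$. We fix $r \geq 3$, on which implied constants may depend, and the hyperplane $H = \{x_0 = 0\} \subset \pp^r$. Curves are stable maps, possibly with disconnected source. A choice is \emph{generic} if it is generic over a countable algebraically closed field over which all earlier choices are defined.

\section{Splitting Off Rational Curves} \label{sec:split}

A rational curve of degree $t$ can take prescribed values at any $k \leq t+1$ points, by linear algebra. So for such $k$, the rational curves attached at $k$ points to a given irreducible curve form an irreducible family. Each of them also follows any deformation of the curve to which it is attached.

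Part (b) of the next lemma is a version of Sernesi's construction \cite{se}, and part (a) is its Serre dual.

\begin{lm} \label{attach}
Let $C$ be a general curve of type $(R,s,\rho)$, and let $D$ be an irreducible rational curve of degree $t$ attached to $C$ at $k$ points.
\begin{enumerate}
\item[(a)] If $t = c(s+1)+a$ and $k = cs+a+1$ with $a,c \geq 0$, then $C \cup D$ has type $(R+c,s,\rho+a)$.
\item[(b)] If $R=r$, $t = cr$, $k = c(r+1)+1$, and $T_{\pp^r}|_D$ is balanced, then $C \cup D$ has type $(r,s+c,\rho)$.
\end{enumerate}
\end{lm}
\begin{proof}
Write $\Gamma$ for the set of nodes. In (b), we have $H^1(T_{\pp^r}|_C) = 0$ by the Gieseker--Petri theorem, and $T_{\pp^r}|_D(-\Gamma) \simeq \oo_{\pp^1}(-1)^r$. Hence $H^1(T_{\pp^r}|_{C \cup D}) = 0$, and the map follows every deformation of its source.

In (a) we may assume $D$ is general. Put $L = \oo_C(1)$ and $M = \omega_C \otimes L^{-1}$, so that $h^0(M)=s$. We claim that $M$ extends to a line bundle on $C \cup D$, of degree $c(s-1)+a$ on $D$, which deforms with $s$ sections along every smoothing. For $s=0$ there is nothing to prove. For $s=1$ we use an effective divisor supported at smooth points.

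For $s \geq 2$, map $C$ to $\pp^{s-1}$ by $|M|$. Attach in succession $c$ rational normal curves, each at $s+1$ points, and $a$ lines, each at $2$ points. Each curve after the first is attached to its predecessor at one general point, and all other points of attachment are general points of $C$. The result is a chain meeting $C$ in $k$ points, and $H^1(T_{\pp^{s-1}})$ vanishes on the union as in (b). Deforming the source, we obtain a map $C \cup D \to \pp^{s-1}$ with the same vanishing. This proves the claim.

Now take a smoothing with local equations $xy = u_i\epsilon$ at the nodes, where $u_i \in \cc^\times$. Let $\mathcal{M}$ be the resulting deformation, and put
\[\mathcal{L} = \omega \otimes \mathcal{M}^{-1} \otimes \oo(C).\]
This restricts to $L$ on $C$, and has degree $2k-2-c(s-1)-a = t$ on $D$. Changing $u_i$ rescales the gluing of $\oo(C)$ at the $i$th node, so we may choose the $u_i$ to make $\mathcal{L}|_{C \cup D} \simeq \oo_{C \cup D}(1)$. This bundle has $(R+1)+(t+1-k) = R+c+1$ sections. On nearby fibers $h^1(\mathcal{L}) \geq s$, so $h^0(\mathcal{L}) \geq R+c+1$. Therefore all sections extend. The nearby fibers lie in the component of Definition~\ref{def:type}: this is clear for $s \leq 1$, and for $s \geq 2$ it follows from the above vanishing and Serre duality.
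\end{proof}

Since $s$ may be large, we must also be able to remove only part of the curve in (a). For this we enlarge our class of curves.

\begin{defi}
A curve of \emph{shape} $\sx = (R,s,\rho;p,k)$ is a union $X = C \cup P$, where $C$ has type $(R,s,\rho)$ and $P$ is a rational curve of degree $p \leq \deg C$ attached at $k$ points. We require $1 \leq k \leq p-2$, unless $p=k=0$ and $P$ is absent. We write $d$ and $g$ for the degree and genus of $X$.
\end{defi}

The general curve of a given shape is embedded. By Lemma~\ref{attach}, we can degenerate it to a general curve $C'$ of smaller type with at most three rational curves attached: $P$, one as in (a), and one as in (b). One of the first two, say of degree $p_1$ with $k_1$ points of attachment, may be broken further into
\begin{itemize}
\item a curve $P'$ of degree $p'$, attached to $C'$ at $k'$ points, and
\item a curve of degree $p_1-p'$, attached to $P'$ at one point and to $C'$ at $k_1-k'$ points.
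\end{itemize}
The result is $X' \cup D$, where $X' = C' \cup P'$ (or $X'=C'$) is required to have some shape $\sx'$, and $D$ consists of at most three rational curves $D_i$. We call these numerical data a \emph{cut} of $\sx$. We write $d'$ and $g'$ for the degree and genus of $X'$, $t_i$ for the degree of $D_i$, and $n_i$ for the number of points at which $D_i$ is attached. The \emph{degree} of the cut is $t = \sum t_i$.

A general rational curve of degree $t_i$ in $H$ passes through $n_i$ generic points as soon as
\begin{equation} \label{through}
n_i \leq \frac{r}{r-1} t_i + 1, \qquad \text{or} \qquad r=3 \ \text{ and } \ n_i \leq 3t_i-1.
\end{equation}
The first case holds because the restriction of $T_H$ is balanced, and the second is classical. All our cuts will satisfy \eqref{through}.

\begin{lm} \label{cuts}
Every shape has a sequence of cuts, beginning with $d'=d$ and ending with $d'=r$, such that $d'$ and $g'$ change by $O(1)$ from each term to the next. These cuts satisfy \eqref{through} and $n_i \leq \frac{r+1}{r}t_i+4$.
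\end{lm}
\begin{proof}
Repeatedly apply the first applicable move below.
\begin{enumerate}
\item If $p>3$, replace $(p,k)$ by $(p-1,\min(k,p-3))$.
\item If $p=3$, remove $P$.
\item If $\rho>0$, lower $\rho$ by one.
\item If $R>r$, lower $R$ by one, and if $s \geq 3$ also set $(p,k) = (s,s-2)$.
\item If $s>0$, lower $s$ by one.
\end{enumerate}
Each move changes the degree and genus by at most $r+1$, and each shape reached comes from a cut of the original shape. Indeed, the part removed from the original $P$ is one component of $D$, with $n_i \leq t_i+1$. The moves of the last kind account for one component as in (b). The remaining moves account for a curve as in (a). It is broken if the shape reached has a new $P'$, and then $k'=p'-2$, so that $n_i \leq t_i+4$. Thus \eqref{through} can fail only if this last component has degree less than $3r$. We omit these $O(1)$ terms.
\end{proof}

\section{Points in a Hyperplane Section} \label{sec:points}

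A \emph{marking} of $X = C \cup P$ is an ordered subset $\Gamma \subset X \cap H$, with a specified number of points on each of $C$ and $P$. Marked curves of a given shape form an irreducible family. For $C$ this is the uniform position theorem. For $P$ it follows from the parametrization $u \mapsto v_0 + \sum v_i/(u-a_i)$, in which the conditions of attachment are linear in the $v_i$.

So if $\Gamma$ is a generic set of points of $H$, the components of the family of curves through $\Gamma$ are conjugate over $\bar{\qq}(\Gamma)$. Moreover, any limit of marked curves whose marking is $\Gamma$ is a limit of curves through $\Gamma$. The goal of this section is the following.

\begin{prop} \label{section}
Fix $\theta>0$ and let $m$ be sufficiently large. Let $\Gamma$ be a set of $n \leq 4m^{r-2}$ generic points of $H$, at most two of them assigned to $P$, and suppose $\deg C \geq r^2n$. Let $S \subsetneq H$ be any closed subset cut out by forms of degree at most $(1-\theta)m$, and put $V = H^0(\ii_{S/H}(m))$.

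Then there are curves $X$ of the given shape through $\Gamma$. For a general member of any component of their family, $X \cap H$ imposes $\min(d - \#(\Gamma \cap S), \dim V)$ conditions on $V$.
\end{prop}

Note that $S$ may depend on $\Gamma$. We begin with three ways of producing limits of hyperplane sections. Write $\mathcal{Z}(R,s,\rho) \subset H^d$ for the closure of the set of sections of general curves of type $(R,s,\rho)$.

\begin{lm} \label{rules}
Let $Z \in \mathcal{Z}(R,s,\rho)$.
\begin{enumerate}
\item[(1)] If $w$ lies on a line joining two distinct points of $Z$, then $Z+w \in \mathcal{Z}(R,s,\rho+1)$.
\item[(2)] If $R=r$, and $w_1, \ldots, w_r$ lie on lines joining one point $\xi \in Z$ to other points of $Z$, then $Z+\sum w_i \in \mathcal{Z}(r,s+1,\rho)$. The lines need not be distinct.
\item[(3)] Suppose that $k-1$ of the points $w_1, \ldots, w_t \in H$ each lie on a line joining an earlier $w_j$ to a different point of $Z$. Then $Z+\sum w_i$ is a limit of sections of curves $C \cup D$, with $D$ rational of degree $t$ and attached at $k$ points. If $t=k=s+1$, it lies in $\mathcal{Z}(R+1,s,\rho)$.
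\end{enumerate}
\end{lm}
\begin{proof}
It is enough to treat $Z = C \cap H$ with $C$ general. Let $y$ and $y'$ approach distinct points $z,z' \in H$ along branches transverse to $H$. By prescribing the limit of $x_0(y)/x_0(y')$, we can make $\overline{yy'} \cap H$ approach any point of $\overline{zz'}$. Applied to a secant line of $C$, this observation gives (1).

For (3), build a tree of $t$ lines. The first is attached to $C$, and each later one to an earlier line. The $k-1$ distinguished lines are also attached to $C$, and the others have arbitrary directions. The tree smooths with its points of attachment $\Gamma_0$ fixed, since $H^1(\oo(1)(-\Gamma_0))$ vanishes on it. Now apply the observation to one line at a time. The last assertion follows from Lemma~\ref{attach}(a).

For (2), attach a rational normal curve at general points $y,y',y_1,\ldots,y_r \in C$, and let $y'$ approach $y$. We can choose lifts with nonzero limits satisfying $y' = y+\epsilon\sum y_i$, and take the curve to be
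\[u \mapsto \frac{y'}{u-a'} - \frac{y}{u-a} - \epsilon \sum \frac{y_i}{u-a_i}.\]
Substituting $u = a_i+\epsilon v$ shows that its limit as $\epsilon \to 0$ is the union of the $r$ lines $\overline{yy_i}$. By Lemma~\ref{attach}(b), we conclude that $Z + \sum (\overline{yy_i} \cap H) \in \mathcal{Z}(r,s+1,\rho)$. Let $y$ approach $\xi$ and apply the observation to each $y_i$.
\end{proof}

We call the points added in (2) a \emph{star}, and those added in the last case of (3) a \emph{block}.

Put $b=r-1$. A \emph{rook tree} in $\mathbb{A}^b$ with root $z$ is a finite set $\{z\} \sqcup A_1 \sqcup \cdots \sqcup A_{2b}$, in which every point of $A_j$ differs from some point of an earlier part only in the coordinate numbered $j$ modulo $b$. The argument for the next lemma is familiar from algebraic shifting \cite{kalai}.

\begin{lm} \label{grid}
Let $V$ be a finite-dimensional space of polynomials on $\mathbb{A}^b$. Suppose that either
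\begin{enumerate}
\item[(i)] $z$ is generic, or
\item[(ii)] for some $G$ with $G(z) \neq 0$, the space $V$ contains the product of $G$ with every polynomial of degree at most one in each variable.
\end{enumerate}
Then for every $v \geq 1$, some rook tree of $v$ points with root $z$ imposes $\min(v,\dim V)$ conditions on $V$.
\end{lm}
\begin{proof}
Write $z = (c_{1,0}, \ldots, c_{b,0})$, and choose $c_{j,i}$ generically for $i \geq 1$. For $\alpha \in \mathbb{N}^b$ put $z_\alpha = (c_{1,\alpha_1}, \ldots, c_{b,\alpha_b})$. Let $A$ be the set of $\alpha$ for which evaluation at $z_\alpha$, as a functional on $V$, is not in the span of the evaluations at lexicographically earlier points. Since the grid is dense, $A$ indexes a basis of $V^\vee$.

Suppose $\alpha \notin A$, and that $\alpha_j \geq 1$ if we are in case (ii). Substitute $c_{j,i+1}$ for $c_{j,i}$, for all $i \geq \alpha_j$, in the relation expressing $\alpha \notin A$. This is legitimate because these numbers are algebraically independent, and it preserves the lexicographic order. So raising $\alpha_j$ by one gives another element outside $A$.

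In case (i), $A$ is therefore closed under lowering entries. We obtain a rook tree by placing $\alpha \neq 0$ in $A_j$, where $j$ is the last index with $\alpha_j \neq 0$.

In case (ii), $A$ is closed under lowering entries that are at least $2$. It also contains every $\alpha \in \{0,1\}^b$, because $G\prod_{\alpha_j=1}(y_j-c_{j,0})$ vanishes at all earlier points and not at $z_\alpha$. We distribute these elements among $A_1, \ldots, A_b$ as before. Any other $\alpha \in A$ goes in $A_{b+j}$, where $j$ is the last index with $\alpha_j \geq 2$.

This settles $v = \dim V$. For smaller $v$ take an initial segment, and for larger $v$ add generic points on an axis through $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{section}]
We will construct a limit $Z$ of hyperplane sections which contains $\Gamma$ and imposes the required number of conditions. It will be a rational function over $\qq(\Gamma)$ of generic parameters. As these vary, $Z$ sweeps out an irreducible variety defined over $\qq(\Gamma)$. By conjugacy, $Z$ is then a limit from every component, which suffices.

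Choose generic points $\xi_1, \ldots, \xi_b, z \in H$; they form an element of $\mathcal{Z}(r,0,0)$. Use affine coordinates on $H$ whose axes have the $\xi_j$ as their points at infinity, and read the index $j$ modulo $b$. We have to add $s$ stars, then $\rho$ single points and $R-r$ blocks, and finally the points of $P$.

\paragraph{Reaching the marked points:} A \emph{path} is a sequence $z=u_0,u_1,\ldots$ in which $u_i$ differs from $u_{i-1}$ only in the coordinate numbered $i$ modulo $b$. Its terms $u_b,u_{2b},\ldots$ are arbitrary. Take $r$ paths, generic except that the first visits the marked points of $C$ at these times. This takes at most $\ell = bn$ steps.

One star advances all $r$ paths by one step. If $s \geq \ell+2r$, use $\ell$ stars in this way. Otherwise use all $s$ of them. Then, if necessary, extend the first path until it has length at least $\ell$, using single points while they last and whole blocks afterwards. This is possible because $\deg C \geq r+r\ell$.

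Suppose that $s_1$ stars and $\rho_1$ single points remain unused. If $s_1>0$, then $s_1 \geq 2r$ and nothing but stars has been used. In that case we also choose, for each $1 \leq j<2b$, a set $B_j$ of $r$ generic points on the line $\overline{\xi_j\xi_{j+1}}$.

Let $J$ consist of all points chosen so far, together with the marked points of $P$. The terms of a path whose indices lie in one class modulo $b$ have algebraically independent coordinates. So $J$ is a union of $O(1)$ sets, each a single point or a set of $O(n+1)$ general points. By (B), it imposes independent conditions on forms of degree $O((n+1)^{1/b}) = o(m)$. Also $J \cap S = \Gamma \cap S$, because the coordinates were chosen after $S$. Multiplying by equations of $S$, we see that $J \smallsetminus S$ imposes independent conditions on $V$. For the same reason, the subspace $V' \subset V$ vanishing on $J \smallsetminus \{z\}$ satisfies hypothesis (ii) of Lemma~\ref{grid}.

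\paragraph{The remaining stars and single points:} Apply Lemma~\ref{grid} to $V'$, to get a rook tree with root $z$ such that the list
\[A_1, B_1, A_2, B_2, \ldots, B_{2b-1}, A_{2b}\]
has $rs_1+\rho_1$ points. (The $B_j$ are empty if $s_1=0$.) If $s_1>0$, any $r$ consecutive points of this list lie on lines joining a single $\xi_j$ to points added before them. So we may add the first $rs_1$ points as stars, and the rest as single points.

\paragraph{The remaining blocks and $P$:} For each remaining block in turn, apply Lemma~\ref{grid}(i) to the subspace of $V$ vanishing at all points chosen so far, with $v=s+1$. The resulting rook tree is a block. Finally do the same for the unmarked points of $P$. There are at least $p-2 \geq k$ of these, so Lemma~\ref{rules}(3) applies to them together with the marked points of $P$.
\end{proof}

\section{The Inductive Step} \label{sec:step}

Put $\delta(m) = m^{r-1}/r!$. To first order, this is the value of $d$ at which the two sides of \eqref{res} have equal dimension.

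\begin{defi}
A \emph{state of level $m$} is a triple $(\sx,\Gamma,E)$. Here $\sx$ is a shape, and $\Gamma$ is a set of at most $\min(2m^{r-2}, d/(8r^2))$ generic points of $H$, at most one of them assigned to $P$. The set $E \subset H \smallsetminus \Gamma$ is finite, may depend on $\Gamma$, and satisfies:
\begin{itemize}
\item if $r \geq 4$, it consists of at most $m\log m$ points, generic over $\bar{\qq}$;
\item if $r=3$, it imposes independent conditions on forms of degree $\lfloor 0.45m \rfloor$.
\end{itemize}
Let $h$ be the value of $h^0(\ii_{X \cup E}(m))$ for a general $X$ of shape $\sx$ through $\Gamma$, maximized over the components of the family of such curves. Put
\[\Delta = md+1-g+\#E-\binom{m+r}{r}.\]
The state is \emph{good} if $h \leq \max(0,-\Delta)$.
\end{defi}

For $m \geq 3$ we have $H^1(\oo_X(m))=0$ for degree reasons, so the opposite inequality always holds.

Fix a state of large level $m$, and a cut whose degree satisfies
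\begin{equation} \label{allowed}
t \leq \frac{d}{32r^2} \qquad \text{and} \qquad t \leq \begin{cases} (r-\frac12)\,\delta(m)/m & \text{if $r \geq 4$;} \\ 0.43m & \text{if $r=3$.} \end{cases}
\end{equation}
Choose the components of $D$ to be generic pointed rational curves in $H$. By \eqref{through}, the set $\Gamma'$ of points where they are to be attached is generic. If $P$ has become a component of $D$ and carries a marked point $\gamma \in \Gamma$, we make that component pass through $\gamma$ as well; there is room for this since $k \leq p-2$.

We also allow one component of $D$ to be replaced by a generic rational curve $D^\circ$ of smaller degree with lines attached, each at one point. All marked points stay on $D^\circ$, which must still satisfy \eqref{through}. For a cut from Lemma~\ref{cuts} with $t$ of order $m^{r-2}$, we can split $o(m^{r-2})$ lines off the largest component in this way. The lines are chosen as follows.

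\paragraph{\boldmath If $r \geq 4$:} Choose $e = O(m)$ generic points of $H$, and join each of them to two generic points of $D^\circ$. (This device is due to Hartshorne and Hirschowitz \cite{hh}.)

\paragraph{\boldmath If $r=3$:} Let $\ell_a \subset H$ be the line $a^3+ax+y=0$. Three distinct such lines are concurrent exactly when their parameters sum to zero. Put $q = \lceil m^{2/3} \rceil$. For positive integers $\alpha$ and $\beta>\alpha+2q$, call the set
\[\{\ell_{\alpha+i} \cap \ell_{\beta+j} : 1 \leq i,j \leq q\}\]
a \emph{net}. For $1 \leq i \leq q$, its $i$th \emph{diagonal} $\ell_{-\alpha-\beta-1-i}$ contains exactly $i$ of its points. We say the state \emph{has a net} if $E$ contains one whose diagonals contain no other points of $E$.

We use $o(m)$ lines defined over $\qq$, no three concurrent, each either disjoint from $E$ or a diagonal of such a net. Put $e = \#(E \cap D)$. If the state has a net, a suitable set of diagonals gives $e$ any value from $0$ to $q(q+1)/2$.

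\medskip

In both cases, let $S \subset H$ be the union of $E$ and the image of $D$. Let $E'$ consist of $E \cap D$ and the \emph{crossings} of $D$, meaning the points of the image that have two preimages. For $r=3$, the set $E'$ has a net if we include the lines defining one, with $\alpha$ and $\beta$ sufficiently large.

\begin{lm} \label{regular}
The triple $(\sx',\Gamma',E')$ is a state of level $m-1$. The sheaf $\ii_{S/H}$ is $\lfloor(1-\theta)m\rfloor$-regular, for some $\theta>0$ depending only on $r$.
\end{lm}
\begin{proof}
The bound on $\#\Gamma'$ follows from $\#\Gamma' \leq 3t$ and \eqref{allowed}.

Suppose $r \geq 4$. Then $E'$ consists of the $e$ generic points. By (A) and \eqref{allowed}, the union of the generic rational curves has regularity at most
\[\left(\left(1-\tfrac{1}{2r}\right)^{1/(r-2)}+o(1)\right)m.\]
The lines form two sets of $e$ general lines. These sets, like $E$, have regularity $o(m)$. Now apply (B).

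Suppose $r=3$. Then $\ii_{S/H} \simeq \ii_{E \smallsetminus D}(-t)$ has regularity at most $0.88m+1$. The nodes of a reduced nodal plane curve of degree $t$ impose independent conditions on forms of degree $t-2$. This applies to the image of $D$, and to the $2q$ lines whose nodes include $E \cap D$. So $E'$ imposes independent conditions in degree $t+2q \leq 0.45(m-1)$.
\end{proof}

Write $h'$ and $\Delta'$ for the invariants of the new state, and put $\Delta'' = \Delta-\Delta'$. If $D$ has $c$ connected components, then $g = g'+\#\Gamma'-c$ and $\chi(\oo_S(m)) = mt+c+\#E-\#E'$. Lemma~\ref{regular} therefore gives
\begin{equation} \label{trace}
\Delta'' = d'-\#\Gamma'-h^0(\ii_{S/H}(m)),
\end{equation}
or explicitly,
\begin{equation} \label{explicit}
\Delta'' = d'-\#\Gamma'+\#E-e- \begin{cases} \binom{m+r-1}{r-1}-mt-c & \text{if $r \geq 4$;} \\[2pt] \binom{m-t+2}{2} & \text{if $r=3$.} \end{cases}
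\end{equation}

Since $\deg C' \geq d'/2 \geq r^2(\#\Gamma+\#\Gamma')$, Proposition~\ref{section} lets us choose a generic curve $X'$ of shape $\sx'$ through $\Gamma'$ and $\Gamma \smallsetminus \{\gamma\}$. Marked points of $C$ are placed on $C'$. If $P$ is broken, its marked point is placed on $P'$.

\begin{lm} \label{lift}
Let $\tau$ be a general section of $\oo_D(1)$, vanishing at $\gamma$ if $\gamma$ is present. Then $D$ has a deformation $D_\epsilon \to \pp^r$, keeping its nodes and satisfying $x_0 = \epsilon\tau+O(\epsilon^2)$, such that $X' \cup D_\epsilon$ is a limit of curves of shape $\sx$ through $\Gamma$.
\end{lm}
\begin{proof}
We treat one connected component $D_i$ at a time. Let $B$ be the deformation space of the pointed map $D_i \to H$; it is smooth because $D_i$ has genus zero. The spaces $H^0(\oo(1))$ form a vector bundle over $B$. Using a section as the coordinate $x_0$, its total space parametrizes pointed maps to $\pp^r$. Let $\mathcal{A}$ be the locus where the points of attachment lie on $X'$ and $\gamma$ stays fixed.

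Near each point of $\Gamma'$, the curve $X'$ is a graph over the coordinate $x_0$. So, apart from the vanishing of the section at $\gamma$, the equations of $\mathcal{A}$ prescribe the images in $H$ of the marked points as functions of the section. By \eqref{through} and generic smoothness, evaluation at the marked points is smooth on $B$. It is even smooth on the stratum where the nodes are kept, since the lines follow any deformation of $D^\circ$. Hence $\mathcal{A}$ is smooth of the expected dimension, its general point has irreducible source, and it contains an arc of the required form.

It remains to see that general points of the loci $\mathcal{A}$ give a limit of curves of shape $\sx$. If $D_i$ is attached to $P'$, consider all genus zero maps near $P' \cup D_i$ that are attached to $C'$ at $k_1$ points. Every component of this space has dimension at least
\[(r+1)p_1+(r-3)-(r-2)k_1.\]
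The reducible maps have dimension one less, by adding $\dim \mathcal{A}$ to the dimension of the family of curves $P'$. So $P' \cup D_i$ smooths while remaining attached to $C'$.

We may now apply Lemma~\ref{attach}, once we check that $T_{\pp^r}$ is balanced on a component of kind (b). Since $\Gamma'$ is generic, $\mathcal{A}$ contains a general irreducible rational curve in $H$, and an arc through it with general $\tau$. After $x_0$ is rescaled by $\epsilon^{-1}$, this arc converges to a general rational curve in $\pp^r$, on which $T_{\pp^r}$ is balanced.
\end{proof}

\begin{prop} \label{step}
We have $h \leq h'+\max(0,-\Delta'')$. If $\Gamma = \emptyset$, the same holds with $h'$ replaced by $h^0(\ii_{X' \cup E'}(m-1))$, for any one generic $X'$ through $\Gamma'$.
\end{prop}
\begin{proof}
Consider the limit as $\epsilon \to 0$ of the spaces of forms of degree $m$ vanishing on $X' \cup D_\epsilon \cup E$. Let $F_0+\epsilon F_1+\cdots$ be a family of such forms. The restriction $F_0|_H$ vanishes on $S$ and on $X' \cap H$. By Proposition~\ref{section} and \eqref{trace}, these restrictions span a space of dimension at most $\max(0,-\Delta'')$.

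If $F_0 = x_0G$, then $G$ vanishes on $X'$. Taking coefficients of $\epsilon$, we find
\[\tau G+F_1 = 0 \ \text{ on $D$} \qquad \text{and} \qquad F_1=0 \ \text{ on $E$}.\]
The general section $\tau$ is nonzero on $E \cap D$, and takes different values on the two branches at each crossing. So $G$ vanishes on $E'$. By semicontinuity, we obtain the bound
\[h^0(\ii_{X' \cup E'}(m-1))+\max(0,-\Delta'')\]
on any component whose closure contains the curves $X' \cup D_\epsilon$. If $\Gamma=\emptyset$ there is only one component, which proves the second assertion.

In general, the points of $E \cap D$ are rational, so the pair $(\Gamma',E')$ is algebraically independent of $\Gamma \smallsetminus \{\gamma\}$. Thus $X'$ is generic among curves through $\Gamma'$, over a field of definition of $E'$. The first term is therefore at most $h'$. Finally, the data $(D,X',\tau)$ range over a variety defined over $\bar{\qq}(\Gamma)$, and our argument applies to a generic point of each of its components. By conjugacy, we reach every component of the family of curves through $\Gamma$.
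\end{proof}

In particular, a state is good if the new state is good and $\Delta'\Delta'' \geq 0$.

\section{Bounded Error} \label{sec:bounded}

We first treat the states that are far from critical. For these no lines are needed.

\begin{lm} \label{crude}
For $m$ sufficiently large, every state of level $m$ with $|d-\delta(m)| \geq \delta(m)/100$ is good.
\end{lm}
\begin{proof}
A state of level $j$ with $d \geq \binom{j+r-1}{r-1}$ has $h=0$. Indeed, by Proposition~\ref{section} with $S=\emptyset$, the hyperplane section of $X$ lies on no hypersurface of degree $j$. So we may assume $d = O(m^{r-1})$.

We pass through states of decreasing level $j$; all levels that occur will be at least a constant multiple of $m$. Write $\lambda = d-\delta(j)$, so that $\Delta/j = \lambda+O(m^{r-2})$. At level $j$, use Lemma~\ref{cuts} to choose a cut of degree
\[t = \begin{cases} (r-1)\delta(j)/j+O(1) & \text{if $r \geq 4$;} \\ j-\sqrt{j^2/3+2\,\#E}+O(1) & \text{if $r=3$.} \end{cases}\]
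In the second case $0.26j \leq t \leq 0.43j$. So \eqref{allowed} holds unless $d = O(m^{r-2})$. By \eqref{explicit}, we have $\Delta'' = \lambda+O(m^{r-2})$, and hence
\[\frac{\Delta'}{j-1} = \frac{\Delta}{j}+O(m^{r-3}).\]
It follows that $\lambda$ stays within $O(m^{r-2})$ of its initial value throughout. In particular, every $\Delta''$ has the sign of that value.

Suppose $\lambda$ is positive. Then $d \geq \delta(m)/200$ at every stage. So we reach $d \geq \binom{j+r-1}{r-1}$ at a level $j$ of order $m$, and Proposition~\ref{step} gives $h=0$ for the original state.

Suppose $\lambda$ is negative. Since $d = \delta(j)+\lambda$ stays positive, we reach $d = O(m^{r-2})$ at a level $j$ of order $m$. From then on, every cut satisfying \eqref{allowed} has $\Delta''<0$, by \eqref{explicit}. Taking the largest such cut each time, we reach $d=O(1)$ after $O(\log m)$ further steps. Now $X$ is an embedded curve of bounded regularity. It is disjoint from $E$, by Proposition~\ref{section} with $S=E$. By (B), this last state has $h=-\Delta$. By Proposition~\ref{step}, so does the original one.
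\end{proof}

\begin{prop} \label{bounded}
There are constants $K$ and $m_1$ such that every state of level $m \geq m_1$ with $|\Delta| \geq K$ is good, provided that it has a net if $r=3$.
\end{prop}
\begin{proof}
Fix $m_1$ sufficiently large. By Lemma~\ref{crude}, we need only consider states with
\begin{equation} \label{near}
|d-\delta(m)| < \delta(m)/100.
\end{equation}
At level $m_1$ these have bounded $|\Delta|$. We take $K$ to be larger than this bound, and argue by induction on $m$.

Along the sequence of cuts in Lemma~\ref{cuts}, the value of \eqref{explicit} with $e=0$ starts negative and changes by $O(m)$ at each term. Take the first cut for which it is nonnegative. By \eqref{near}, this cut has $t = (r\delta(m)-d)/m+o(m^{r-2})$ if $r \geq 4$, and $0.26m \leq t \leq 0.43m$ if $r=3$. So it satisfies \eqref{allowed}, and we may split off lines.

Choose the lines so that $e=O(m)$ makes $\Delta''=0$, and so that $E'$ has a net if $r=3$. Then $\Delta'=\Delta$. The new state is good by induction, so the given state is good by Proposition~\ref{step}.
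\end{proof}

\section{Proof of Theorem~\ref{main}} \label{sec:proof}

Let $\sx = (R,s,\rho;0,0)$. We must show that the state $(\sx,\emptyset,\emptyset)$ is good at every sufficiently large level $m$. By Lemma~\ref{crude}, we may assume \eqref{near}.

\paragraph{\boldmath If $r \geq 4$:} By Proposition~\ref{bounded}, we may assume $|\Delta|<K$. As in its proof, choose a cut and an integer $e=O(m)$ with $\Delta''=0$, this time going far enough along the sequence that $e \geq 2K$. The $e$ points of $E'$ are generic independently of $X'$.

Apply Proposition~\ref{bounded} at level $m-1$ to the unmarked shape $\sx'$, together with $e+2K$ generic points of $H$. Since $\Delta+2K>K$, no nonzero element of $W = H^0(\ii_{X'}(m-1))$ vanishes at all these points. Hence no nonzero element of $W$ vanishes on $H$. So each additional generic point of $H$ imposes a new condition on $W$, until nothing is left.

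Now apply Proposition~\ref{bounded} with $e-2K$ points. These leave a subspace of $W$ of dimension $2K-\Delta$. Therefore $e$ points leave a subspace of dimension $\max(0,-\Delta)$, and Proposition~\ref{step} finishes this case.

\paragraph{\boldmath If $r=3$:} By \cite{mrc}, we may assume $R \geq 4$ and $s \geq 1$. There is no net yet, so we will obtain $\Delta''=0$ by varying the number of points of attachment.

We have $(R-3)s+\rho \geq d/8 > 2m$. So we can split off a curve as in Lemma~\ref{attach}(a) with $2m \leq k_1 \leq 2m+s$ points of attachment. Its degree satisfies $k_1-1 \leq p_1 \leq s+O(m)$, so $p_1 < d/2$. Let $t$ be the least positive integer for which
\[n := d-t-\binom{m-t+2}{2} \geq t+4.\]
Then $n \leq m+3$ by minimality, and $0.41m \leq t \leq 0.43m$ by \eqref{near}. Break the rational curve so that
\[(p',k') = (p_1-t,\ k_1-n+1).\]
Since $1 \leq k' \leq p'-2$, this is a cut. Its curve $D$ is connected, has degree $t$, and is attached at $n$ points. It satisfies \eqref{allowed}, and $\Delta''=0$ by \eqref{explicit}. Moreover $n \leq 3(t-o(m))$, so we may split off $o(m)$ lines. We split off the lines defining a net, and $2K$ further lines $L_1, \ldots, L_{2K}$ in general position. If $|\Delta| \geq K$, we are done by Propositions~\ref{step} and~\ref{bounded}.

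Suppose $|\Delta|<K$. Each $L_i$ may be attached to $D^\circ$ at any point $y_i \in L_i \cap D^\circ$, and the other points of this intersection are then crossings. So
\[E' = E^+ \smallsetminus \{y_1, \ldots, y_{2K}\}\]
for a set $E^+$ that does not depend on the $y_i$. Let $Y \subset E^+$ be the union of the sets $L_i \cap D^\circ$. Deleting any subset of $Y$ from $E^+$ gives a state of level $m-1$ with a net, by the proof of Lemma~\ref{regular}. Fix a generic $X'$ through $\Gamma'$, and put $W = H^0(\ii_{X'}(m-1))$.

The state given by $E^+$ has invariant $\Delta+2K>K$. By Proposition~\ref{bounded}, evaluation $W \to \cc^{E^+}$ is injective; let $Q$ be its cokernel. If $Y_0 \subset Y$ has $4K$ elements, the state given by $E^+ \smallsetminus Y_0$ has invariant $\Delta-2K<-K$, so it is good as well. This implies that $W$ has its expected dimension, so that $\dim Q = 2K+\Delta$. It also says that the kernel of $\cc^{Y_0} \to Q$ has dimension $2K-\Delta$. Thus the coordinate vectors of any $4K$ points of $Y$ span $Q$.

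For $m$ large, each $L_i$ contains at least $4K$ points of $Y$. We may therefore choose $y_1, \ldots, y_{2K}$ in turn, each enlarging the span in $Q$ of its predecessors unless that span is already all of $Q$. The subspace of $W$ vanishing on $E'$ is the kernel of the resulting map $\cc^{2K} \to Q$, so it has dimension
\[\max(0,\ 2K-\dim Q) = \max(0,-\Delta).\]
The second assertion of Proposition~\ref{step} finishes this case.

\medskip

This proves the existence of $m_0$, which we may take to be at least $3$. Since $g \leq 4d/3$, the map \eqref{res} for $m=m_0$ is injective once $d$ is large, and it is then injective for all $m \leq m_0$. Only finitely many types have bounded degree, so the last assertion of Theorem~\ref{main} follows. \qed

\end{document}
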